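\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\textbf{Deciding the Integrality of Somos Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} A Somos recurrence involves division, and yet many choices of rational coefficients and initial values produce a doubly infinite sequence of integers. Earlier work gave sufficient conditions for this. We give a necessary and sufficient condition for all orders up to $7$. We also show that the question can be decided in polynomial time: if the data have height at most $B$, then it is enough to inspect $O((\log B)^8)$ terms. Both results follow from statements about arbitrary sequences of finite rank. \end{abstract}

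\section{Introduction} \label{intro}

Fix an integer $n \ge 2$. A \emph{Somos recurrence} of order $n$ is a relation of the form
\[s_is_{i + n} = a_1s_{i + 1}s_{i + n - 1} + a_2s_{i + 2}s_{i + n - 2} + \cdots + a_{\lfloor n/2 \rfloor}s_{i + \lfloor n/2 \rfloor}s_{i + \lceil n/2 \rceil}, \tag{\textbf{S}}\]
required to hold for all $i$. Throughout the paper, sequences are indexed by $\mathbb{Z}$. The \emph{data} of a solution $s$ are the coefficients $a_1$, $\ldots$, $a_{\lfloor n/2 \rfloor}$ and the initial values $s_0$, $\ldots$, $s_{n - 1}$. We always take the initial values to be nonzero. We call $s$ \emph{integral} if all of its terms are integers.

For $n \le 7$, every term is a Laurent polynomial in the initial values, with coefficients in $\mathbb{Z}[a_1, \ldots, a_{\lfloor n/2 \rfloor}]$; see \cite{G, FZ}. By the \emph{Somos sequence} with given data we mean the sequence of values of these Laurent polynomials. It is defined even when some terms vanish. The Laurent property shows that $s$ is integral if the coefficients are integers and the initial values are $\pm 1$.

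This is far from the only way for $s$ to be integral. Here is an example of Hone and Swart \cite{HS}. The recurrence
\[s_is_{i + 4} = 1331s_{i + 1}s_{i + 3} + 119790s_{i + 2}^2,\]
started from $1$, $3$, $121$, $177023$, produces only integers in both directions. On the other hand, a long run of integers can be misleading. The sequence $s_i = 1 + 2^{k - i}$ satisfies
\begin{equation} \label{late} s_is_{i + 4} = \tfrac{9}{2}s_{i + 1}s_{i + 3} - \tfrac{7}{2}s_{i + 2}^2, \end{equation}
and its first non-integer term has index $k + 1$.

Which data, then, give integral sequences? This is the problem studied in \cite{HS}. For orders $4$ and $5$, Hone and Swart obtain several sufficient conditions with the help of elliptic divisibility sequences, and they point out that their main criterion is not necessary. Svinin \cite{S} has recently returned to the construction of integral sequences of order $5$. To our knowledge, neither a necessary and sufficient condition nor a decision procedure has been given for any of the orders $4$, $5$, $6$, $7$.

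We give both, for all four orders. The \emph{height} of a rational number is the larger of the absolute values of its numerator and denominator, in lowest terms.

\begin{theorem} \label{main} There is an absolute constant $C$ with the following property. Let $s$ be a Somos sequence of order at most $7$ whose data are rational numbers of height at most $B$, where $B \ge 2$. If $s_i$ is an integer whenever $|i| \le C(\log B)^8$, then $s$ is integral. Furthermore, whether $s$ is integral can be decided from its data in time polynomial in $\log B$. \end{theorem}

No data are excluded as degenerate. By example (\ref{late}), the exponent $8$ cannot be replaced with any number smaller than $1$.

Our second result explains why an integral sequence is integral. To state it, we need one definition. For integers $c$ and $g \ge 0$, put
\[M(c, g) = \begin{cases} s_{(c - g)/2} \, s_{(c + g)/2} & \text{if } c \equiv g \pmod 2,\\ 0 & \text{otherwise.} \end{cases}\]
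Thus the product of two terms is filed under the sum $c$ and the gap $g$ of their indices. We call $M$ the \emph{product matrix} of $s$, and we call its rank the \emph{rank} of $s$.

Sequences of finite rank have been studied by Avdeeva and Bykovskii \cite{AB}, and by Ustinov \cite{U}, who showed that the integral ones are eventually periodic modulo every positive integer. All Somos sequences of order at most $7$ have finite rank. The last case, order $7$, is due to Beluhov \cite{B}. He also proves that only finitely many primes divide the denominators of a finite-rank sequence with nonzero terms. His argument confines these primes to an explicit list, but it does not determine which members of the list occur.

Fatou's lemma \cite{F} says that a linear recurrence sequence of integers satisfies a monic linear recurrence with integer coefficients. The following theorem contains a bilinear version of this fact, together with its converse.

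\begin{theorem} \label{crit} Let $s$ be a finite-rank sequence of nonzero rational numbers. Then $s$ is integral if and only if there are integers $k \ge 0$ and $\ell \ge 1$ such that:

(a) For each $g$ with $\ell < g \le 2\ell$, the sequence $s$ satisfies a Somos recurrence of order $g$ with integer coefficients;

(b) The terms with $|i| \le k + \ell$ are integers, and they have the same greatest common divisor as the terms with $|i| \le k$. \end{theorem}

We will see that the main two-sided criterion of \cite{HS} for order $4$ follows from the case $k = 0$, $\ell = 3$.

Theorem \ref{main} is proved one prime at a time. The local statement makes no mention of a recurrence, and it holds over any field with a discrete valuation. Say that a minor of $M$ has \emph{radius at most} $w$ if its rows satisfy $|c| \le w$ and its columns satisfy $g \le w$.

\begin{theorem} \label{local} Let $K$ be a field with a discrete valuation $v \colon K \to \mathbb{Z} \cup \{\infty\}$. Let $s$ be a sequence in $K$ of finite rank $r$, with $s_0 \neq 0$. Let $\Delta$ be a nonzero $r \times r$ minor of its product matrix, of radius at most $w$, where $w$ is a positive integer. Put
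\[h = \max\{2, w, v(\Delta), v(s_0)\}, \qquad \kappa = \log_2(2r).\]
Suppose that some term of $s$ has negative valuation, and let $N$ be the least value of $|i|$ with $v(s_i) < 0$. If $N \ge 2$, then
\[N \le 9wh^2(2h\log_2 N)^\kappa.\] \end{theorem}

The proof rests on a simple observation. While the terms remain integral, the columns of $M$ generate an increasing chain of lattices, and this chain has room for at most $v(\Delta)$ strict increases. So almost every column is an integral combination of earlier ones. Such a relation lets us exchange a pair of indices for a narrower pair with the same sum, without raising the total valuation. It follows that a record low valuation which has been attained many times cannot be broken. We then show that a record which stands for a long time before being broken must have been attained many times. For this, we find many indices of moderate valuation, and we average them repeatedly with the index that holds the record.

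Section \ref{mat} collects what we need about the product matrix. Section \ref{exch} sets up the exchanges, and Section \ref{first} uses them to prove Theorem \ref{local}. Theorems \ref{main} and \ref{crit} are proved in Sections \ref{low} and \ref{rec}. Section \ref{further} discusses what remains open.

\section{The Product Matrix} \label{mat}

Fix an order $n \le 7$. Let $R$ be the ring
\[\mathbb{Z}[\alpha_1, \ldots, \alpha_{\lfloor n/2 \rfloor}, x_0^{\pm 1}, \ldots, x_{n - 1}^{\pm 1}],\]
and let $S$ be the solution of (\textbf{S}) whose data are the indeterminates $\alpha_j$ and $x_i$. No term of $S$ is zero, since all terms become positive when the indeterminates are set to $1$. We use two known results.

\begin{proposition}[\cite{FZ}] \label{laur} All terms of $S$ belong to $R$. \end{proposition}

Negative indices are covered because (\textbf{S}) is unchanged when the sequence is reversed.

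\begin{proposition}[{\cite[Theorems 1 and 3, and Section 9]{B}}] \label{rank} Let $s$ be a complex Somos sequence of order $n \le 7$ with nonzero terms. If $n$ is even, then the rows of $M$ in any one residue class modulo $2$ span a space of dimension at most $4$. If $n$ is odd, then the same is true of the rows in any one residue class modulo $4$. \end{proposition}

In the terminology of \cite{B}, these are bounds on the diamond rank and the half-diamond rank. For order $4$, the result goes back to the identities of van der Poorten and Swart \cite{PS}. For order $6$, it was first obtained by Ustinov from work of Hone and of Fedorov and Hone; see \cite{B} for the history.

The rank can drop for special data. The next lemma says that it can always be read off near the origin.

\begin{lemma} \label{wind} There is an absolute constant $w$ such that every Somos sequence of order at most $7$ with rational data has rank $r$ with $1 \le r \le 16$, and its product matrix has a nonzero $r \times r$ minor of radius at most $w$. \end{lemma}

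\begin{proof} It is enough to treat one order at a time. Substituting algebraically independent complex numbers for the indeterminates, we see from Proposition \ref{rank} that $S$ has rank at most $16$. For $1 \le j \le 16$, let $I_j$ be the ideal of $R$ generated by all $j \times j$ minors of the product matrix of $S$. Since $R$ is Noetherian, there is a positive integer $w$ such that each $I_j$ is already generated by the minors of radius at most $w$.

A Somos sequence $s$ with rational data is the image of $S$ under a ring homomorphism $R \to \mathbb{Q}$. Hence its rank $r$ is at most $16$. Also $r \ge 1$, because $s_0 \neq 0$. The homomorphism does not annihilate $I_r$, and so it is nonzero on one of the chosen generators. \end{proof}

We will use the following remark several times. Suppose that $M$ has rank $r$, and fix $r$ linearly independent rows. Let $y_g$ be the vector formed by the entries of column $g$ in these rows. Every row of $M$ is a linear combination of the chosen ones. Therefore
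\begin{equation} \label{ext} y_g = \sum_e \lambda_ey_e \quad \Longrightarrow \quad M(c, g) = \sum_e \lambda_eM(c, e) \text{ for all } c \in \mathbb{Z}. \end{equation}

\section{Exchanging Pairs} \label{exch}

In this section and the next, we keep the notation of Theorem \ref{local}. Let $\mathcal{O}$ be the valuation ring of $K$.

A \emph{pair} consists of two indices $a \le b$ with $s_as_b \neq 0$. Its \emph{sum} is $a + b$, its \emph{gap} is $b - a$, and its \emph{weight} is $v(s_a) + v(s_b)$. To \emph{exchange} a pair is to replace it with a pair of the same sum. The \emph{cost} of the exchange is the new weight minus the old one.

\begin{lemma} \label{moves} Put $G = 2N - 2 - w$, and suppose that $G \ge w$.

(i) Every pair of gap at most $G$ can be exchanged, at cost at most $h$, for a pair of gap at most $w$.

(ii) For each integer $\ell$ with $w \le \ell \le G$, there is a set $E \subseteq \{0, 1, \ldots, \ell\}$ of size $r$ such that every pair of gap at most $\ell$ can be exchanged, at cost at most $0$, for a pair whose gap is in $E$.

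(iii) With at most $w + h + 1$ exceptions, each $g \in \{0, 1, \ldots, G\}$ has the following property: every pair of gap $g$ can be exchanged, at cost at most $0$, for a pair of smaller gap. \end{lemma}

\begin{proof} Define the vectors $y_g$ using the rows of $\Delta$. For $g \le G$, the entries of $y_g$ involve only indices of absolute value at most $(w + G)/2 = N - 1$. So $y_g \in \mathcal{O}^r$.

Let $\Lambda_g$ be the $\mathcal{O}$-module generated by $y_0$, $\ldots$, $y_g$. Then
\begin{equation} \label{chain} \Lambda_w \subseteq \Lambda_{w + 1} \subseteq \cdots \subseteq \Lambda_G \subseteq \mathcal{O}^r. \end{equation}
The columns of $\Delta$ lie in $\Lambda_w$. Hence $\Delta\mathcal{O}^r \subseteq \Lambda_w$, and the module $\mathcal{O}^r/\Lambda_w$ has length at most $v(\Delta) \le h$.

Suppose that $y_g = \sum_e \lambda_ey_e$, where $v(\lambda_e) \ge -t$ for all $e$. Consider a pair of sum $c$ and gap $g$. By (\ref{ext}) and the ultrametric inequality, some $e$ occurring in the sum satisfies
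\[v(M(c, e)) \le v(M(c, g)) + t < \infty.\]
In particular $M(c, e) \neq 0$, so there is a pair of sum $c$ and gap $e$. We can exchange the given pair for it at cost at most $t$. It remains to produce suitable relations.

For (i), use $\Delta y_g \in \Lambda_w$.

For (ii), note that $\Lambda_\ell$ is free of rank $r$ over the local ring $\mathcal{O}$. By Nakayama's lemma, some $r$ of its generators $y_0$, $\ldots$, $y_\ell$ form a basis. Let $E$ be the set of their indices.

For (iii), note that at most $h$ of the inclusions in (\ref{chain}) are strict. So $y_g \in \Lambda_{g - 1}$ for all but at most $h$ values of $g$ with $w < g \le G$. We count the $w + 1$ values $g \le w$ among the exceptions. \end{proof}

The exchange in (ii) may widen the pair. Its advantage is that the number of possible new gaps does not depend on $h$. This is what will make our bound polynomial.

\section{The First Denominator} \label{first}

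We now prove Theorem \ref{local}. We begin by choosing a record which stands for a long time.

Let $m(k)$ be the least valuation of a term $s_i$ with $|i| \le k$. This function is non-increasing, and
\[h \ge m(0) \ge m(N - 1) \ge 0 > m(N).\]
Put $k_0 = 0$, and let $k_1 < \cdots < k_q = N$ be the values of $k$ in $[1, N]$ with $m(k) < m(k - 1)$. The numbers $m(k_0)$, $\ldots$, $m(k_{q - 1})$ are distinct integers in $[0, h]$, so $q \le h + 1$. Hence there is a $j$ with
\begin{equation} \label{stand} L := k_{j + 1} - k_j \ge \frac{N}{h + 1}. \end{equation}
Choose $z$ and $u$ with $|z| = k_j$, $v(s_z) = m(k_j)$ and $|u| = k_{j + 1}$, $v(s_u) = m(k_{j + 1})$. Reversing the sequence does not affect our hypotheses, so we may assume that $u > 0$.

Define the \emph{excess} of an index $i$ to be $v(s_i) - v(s_z)$. By construction, $z$ has excess zero, $u$ has negative excess, and every $i$ with $|i| < u$ has nonnegative excess.

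Put $\ell = \lfloor L/2 \rfloor$. In the next three lemmas, we assume that $\ell \ge w + 2$. Let $J$ be the integer interval $[z - \ell, z + \ell]$. Since $u = |z| + L$, this interval lies strictly between $-u$ and $u$. Moreover,
\[u - (z - \ell) \le 2u - L + \ell \le 2N - \ell \le G.\]
So every pair contained in $[z - \ell, u]$ has gap at most $G$. We also have $w \le \ell \le G$ and $N \ge 4$.

For real $t \ge 0$, let $J_t$ be the set of indices in $J$ of excess at most $t$. Put $D = h\log_2 N$.

\begin{lemma} \label{many} We have $|J_D| > \ell/w$. \end{lemma}

\begin{proof} Mark the indices $z$ and $u$, and then mark further indices in rounds, as follows. In each round, consider every two consecutive marked indices $a < b$ with $b - a > w$. By Lemma \ref{moves}(i), we can exchange them, at cost at most $h$, for a pair of gap at most $w$. The new pair lies strictly between $a$ and $b$. Mark a member of it whose excess is least.

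The excess of the newly marked index is at most $h/2$ plus the average of the excesses of $a$ and $b$. So, after $k$ rounds, all marked indices have excess at most $kh/2$.

A gap $g > w$ is split into two gaps of size at most $(g + w)/2$; that is, the quantity $g - w$ is at least halved. The initial gap is less than $2N$. So, after $k = \lceil \log_2 2N \rceil$ rounds, consecutive marked indices differ by at most $w$. Since $N \ge 4$, we have $kh/2 \le D$. Finally, $[z, z + \ell]$ now contains at least $\lfloor \ell/w \rfloor + 1$ marked indices. \end{proof}

\begin{lemma} \label{half} For all $t \ge 0$, we have $|J_t| \le 2r|J_{t/2}|$. \end{lemma}

\begin{proof} Let $E$ be given by Lemma \ref{moves}(ii). Take $b \in J_t$. The indices $b$ and $z$ form a pair of gap at most $\ell$, and their excesses add up to at most $t$. We exchange this pair for one whose gap $e$ is in $E$. One member
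\[b' = \frac{b + z \pm e}{2}\]
of the new pair has excess at most $t/2$. Also $|b' - z| \le (|b - z| + e)/2 \le \ell$. Thus $b' \in J_{t/2}$. The index $b$ can be recovered from $b'$, $e$, and the sign, and so each $b'$ arises at most $2r$ times. \end{proof}

\begin{lemma} \label{few} We have $|J_0| \le w + h + 1$. \end{lemma}

\begin{proof} Take $b \in J_0$. The excesses of $b$ and $u$ have a negative sum. Any pair with the same sum of indices and a smaller gap lies strictly between $b$ and $u$, where all excesses are nonnegative. So every exchange for a pair of smaller gap has positive cost. Therefore $u - b$ is one of the exceptions in Lemma \ref{moves}(iii). \end{proof}

\begin{proof}[Proof of Theorem \ref{local}] Put $X = (2h\log_2 N)^\kappa$, so that $X \ge 1$.

Suppose first that $\ell \ge w + 2$. Finite excesses are integers, and so $J_t = J_0$ for $0 \le t < 1$. Applying Lemma \ref{half} a total of $\lfloor \log_2 D \rfloor + 1$ times, we get
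\[|J_D| \le (2r)^{\log_2 D + 1}|J_0| = X|J_0|.\]
Together with Lemmas \ref{many} and \ref{few}, this gives
\[\ell < w(w + h + 1)X \le \tfrac{5}{2}whX.\]
If instead $\ell \le w + 1$, then the bound $\ell \le \frac{5}{2}whX$ is immediate. In both cases, $L \le 2\ell + 1 \le 6whX$. By (\ref{stand}), we conclude that $N \le (h + 1)L \le 9wh^2X$. \end{proof}

\section{Orders up to 7} \label{low}

In this section, all implied constants are absolute.

\begin{proof}[Proof of Theorem \ref{main}] Take $w$ and a nonzero $r \times r$ minor $\Delta$ from Lemma \ref{wind}. Then $\Delta$ is the value, at the data of $s$, of one of finitely many fixed Laurent polynomials. So its height is $B^{O(1)}$.

Suppose that a prime $p$ divides the denominator of some term, and let $N$ be the least absolute value of the index of such a term. We apply Theorem \ref{local} with the $p$-adic valuation. We have $\kappa \le 5$, and $h = O(\log B)$ uniformly in $p$. Hence either $N \le 1$, or
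\[N = O\big((\log B)^7(\log N)^5\big).\]
Since $(\log N)^5 = O(N^{1/8})$, it follows that $N = O((\log B)^8)$. This proves the first claim.

For the second claim, we must compute the relevant terms in polynomial time. The recurrence (\textbf{S}) might call for a division by zero, and so we use a duplication formula instead. For order $4$, formulas of this kind appear in \cite{HS}.

First compute the terms with $|i| \le w + 1$ from their Laurent polynomials. By Lemma \ref{wind}, this is enough to determine $r$ and to find an invertible $r \times r$ sub-matrix $A$ of $M$ of radius at most $w$. Let $x_c$ be row $c$ of $M$, restricted to the columns of $A$. Let $y_g$ be column $g$ of $M$, restricted to the rows of $A$. Since $M$ has rank $r$, we have $M(c, g) = x_cA^{-1}y_g$ for all $c$ and $g$. As $M(i, |i|) = s_0s_i$, this gives
\begin{equation} \label{dup} s_i = x_i(s_0A)^{-1}y_{|i|}. \end{equation}
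The right-hand side is a form of degree $4$ in the terms $s_j$ with $|j| \le (|i| + w)/2$. It has at most $r^2$ summands, and their coefficients are entries of the fixed matrix $(s_0A)^{-1}$, of height $B^{O(1)}$. When $|i| > w$, we have $(|i| + w)/2 < |i|$. So (\ref{dup}) yields the terms one after another, with $O(1)$ arithmetic operations for each.

It remains to bound the sizes of the numbers involved. Write the terms with $|i| \le k$ over their least common denominator. Let $H(k)$ be the logarithm of the largest absolute value among this denominator and the resulting numerators. Then $H(w + 1) = O(\log B)$, and (\ref{dup}) shows that
\[H(w + 2k) \le 4H(w + k) + O(\log B)\]
for all $k \ge 1$. Hence $H(k) = O(k^2\log B)$, and the whole computation takes polynomial time. \end{proof}

The same terms also determine the common factor of an integral sequence.

\begin{corollary} If the sequence $s$ in Theorem \ref{main} is integral, then the greatest common divisor $d$ of the terms with $|i| \le C(\log B)^8$ divides all terms. \end{corollary}

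\begin{proof} We may take $C$ large enough for these terms to include the initial values. Then $s/d$ is a Somos sequence whose data have height at most $B$, and Theorem \ref{main} applies to it. \end{proof}

\section{Integer Recurrences} \label{rec}

We turn to Theorem \ref{crit}. Let $s$ be a sequence of nonzero rational numbers. Fix a prime $p$, let $v$ be the $p$-adic valuation, and consider the points $P_i = (i, v(s_i))$ in the plane. We say that two indices $a < b$ form a \emph{bridge} of length $b - a$ if every $P_i$ with $a < i < b$ lies strictly above the segment $P_aP_b$.

\begin{lemma} \label{bridge} If condition (a) of Theorem \ref{crit} holds, then every bridge has length at most $\ell$. \end{lemma}

\begin{proof} Suppose not, and let $a < b$ be a shortest bridge of length greater than $\ell$.

If $b - a \le 2\ell$, then the recurrence of order $b - a$ provides a $j$ with $1 \le j \le (b - a)/2$ and
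\[v(s_{a + j}) + v(s_{b - j}) \le v(s_a) + v(s_b).\]
So $P_{a + j}$ and $P_{b - j}$ cannot both lie strictly above $P_aP_b$, a contradiction.

If $b - a > 2\ell$, choose $c$ strictly between $a$ and $b$ so that the vertical distance from $P_c$ to $P_aP_b$ is least. Call this distance $\eta$; it is positive. Every other intermediate point is at least $\eta$ above $P_aP_b$. The interior points of the segments $P_aP_c$ and $P_cP_b$ are less than $\eta$ above it. Hence $a < c$ and $c < b$ are both bridges. One of them has length greater than $\ell$, contrary to minimality. \end{proof}

\begin{proof}[Proof of Theorem \ref{crit}] Suppose that (a) and (b) hold, and fix a prime $p$. Let $\mu$ be the least valuation of a term with $|i| \le k$. By (b), we have $\mu \ge 0$, and $v(s_i) \ge \mu$ whenever $|i| \le k + \ell$. We claim that $v(s_i) \ge \mu$ for all $i$.

If not, choose $u$ with $v(s_u) < \mu$ and $|u|$ least. Both conditions are preserved by reversal, so we may assume that $u > k + \ell$. Let $z_0 < \cdots < z_q$ be the indices in $[-k, u - 1]$ at which the valuation equals $\mu$. Then $z_0 \le k$, and so $u - z_0 > \ell$.

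Any two consecutive members of the list $z_0$, $\ldots$, $z_q$, $u$ form a bridge. By Lemma \ref{bridge}, they differ by at most $\ell$. Hence $\ell < u - z_j \le 2\ell$ for some $j$. The recurrence of order $u - z_j$ expresses $s_{z_j}s_u$ as an integer combination of products of valuation at least $2\mu$. But $v(s_{z_j}s_u) < 2\mu$. This contradiction proves the claim. Since $p$ was arbitrary, $s$ is integral.

Conversely, suppose that $s$ is integral and has rank $r$. Define the vectors $y_g \in \mathbb{Z}^r$ as in Section \ref{mat}. The subgroups generated by $y_0$, $\ldots$, $y_g$ form an increasing chain in $\mathbb{Z}^r$, which must stabilise. So, for all large $g$, the vector $y_g$ is an integer combination of $y_0$, $\ldots$, $y_{g - 1}$. We apply (\ref{ext}) to the rows with $c \equiv g \pmod 2$. The columns of the other parity vanish in these rows, and what remains is a Somos recurrence of order $g$ with integer coefficients. Thus (a) holds for all large $\ell$. The greatest common divisor of the terms with $|i| \le k$ also stabilises, and so (b) holds for all large $k$. \end{proof}

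Note that the first half of the proof did not use finite rank.

As an illustration, let $s$ have order $4$ and coefficients $\alpha$, $\beta$. The identities of \cite{PS}, in the form given in \cite{HS}, show that $s$ also satisfies
\begin{align*} s_is_{i + 5} &= -\beta s_{i + 1}s_{i + 4} + Is_{i + 2}s_{i + 3},\\ s_is_{i + 6} &= \beta^2s_{i + 2}s_{i + 4} + \alpha Is_{i + 3}^2, \end{align*}
where $I$ is an explicit invariant of the recurrence. If $\alpha$, $\beta$, $I$ are integers, then (a) holds with $\ell = 3$. If $s_0 = \pm 1$ and the three terms on each side of it are integers, then (b) holds with $k = 0$. These are the hypotheses of the main two-sided criterion of \cite{HS}.

Theorem \ref{crit} also gives a decision procedure which involves no unspecified constants and no restriction on the order.

\begin{corollary} \label{any} There is an algorithm which, given the rational data of a solution of \textnormal{(\textbf{S})} of any order, decides whether this solution is integral, provided that it has nonzero terms and finite rank. \end{corollary}

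\begin{proof} We run two searches side by side. The first one looks for a term which is not an integer. The second one looks for $k$, $\ell$, and integer coefficients as in Theorem \ref{crit}, together with a certificate that the proposed recurrences hold at all indices.

To describe the certificate, put $m = \max\{n, 2\ell\}$. The tuples $(s_i, \ldots, s_{i + m})$ lie in the torus $T = (\mathbb{C}^*)^{m + 1}$. The recurrence (\textbf{S}) defines two morphisms $T \to \mathbb{C}^{m + 1}$, which shift these tuples forwards and backwards. A certificate is a Zariski closed subset $Z$ of $T$, given by equations over $\mathbb{Q}$, with three properties: it contains $(s_0, \ldots, s_m)$; the proposed recurrences hold on it; and each shift of a point of $Z$ which lands in $T$ lands in $Z$.

These properties can be checked by elimination theory, and they imply that the recurrences hold along $s$. Conversely, if the recurrences hold along $s$, then the Zariski closure in $T$ of the set of all its tuples is a certificate. By Theorem \ref{crit}, exactly one of the two searches terminates. \end{proof}

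\section{Higher Orders and Open Questions} \label{further}

The Gale-Robinson recurrences form a family of Somos recurrences, of all orders, which have the Laurent property \cite{FZ}. Ustinov \cite{U} conjectured that their solutions have finite rank, and Beluhov \cite{B} proposed explicit bounds on the rank. The proof of Theorem \ref{main} uses nothing about the recurrence beyond Propositions \ref{laur} and \ref{rank}. So it applies to any Gale-Robinson type whose generic solution has finite rank $r$, with exponent $\log_2(2r) + 3$ and a constant depending on the type.

We have not estimated the constant $C$. Its only inexplicit ingredient is the radius $w$ of Lemma \ref{wind}, and it would be useful to find this radius for each order. Nor do we know the best exponent. Our proof gives $7 + o(1)$, while example (\ref{late}) shows that at least $1$ is needed.

Finally, all of our results concern doubly infinite sequences. One can also ask whether $s_i$ is an integer for all $i \ge 0$, with no condition on the negative indices; sufficient conditions for this are given in \cite{HS}. We do not settle that variant. The columns $y_g$ involve terms on both sides of the origin, and so denominators on the negative side can make the chain (\ref{chain}) increase indefinitely. Is there still a polynomial bound on the first nonnegative index at which a denominator appears?

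\end{document}
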